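# A short proof of identification under causal specificity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal specificity requires each treatment to affect few outcomes and each outcome to have few causes. Miao (2025) showed that, together with confounding bridges and completeness, it identifies the direct causes of every outcome and certain joint effects in a nonparametric model with unmeasured confounding. This paper gives a short proof of that theorem. Any two models that fit the observed data share their bridges, and an induction that changes one treatment at a time then shows that they share their potential outcome distributions. The induction replaces the theorem's three separate statements about effects with one stronger statement: the joint effect of any set of treatments on any outcome is identified.

## 1. Introduction

An association between a treatment and an outcome may be produced by a hidden common cause. Hill (1965) suggested that a causal reading is more credible when the association is specific. Miao (2025) made this precise for studies with several treatments and several outcomes, by bounding the number of causal effects without saying where they lie.

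The main identification result of that paper is its Theorem 5, for a nonparametric outcome model. It has four parts. The first identifies the direct causes of each outcome. The others identify the joint effect of two treatments, of a set of causes that leaves some outcome unaffected, and of a set whose effect on some outcome is already identified. Two questions arise: (i) whether a single argument covers these three cases, and (ii) whether their restrictions on the set of treatments are needed.

This paper answers the first question by removing the restrictions, because the unrestricted statement can be proved by induction. The proof consists of one lemma and two short deductions from it. It never has to decide which variables are valid negative controls, and it identifies the effects without first identifying the causal graph. Its only analytic tool is Fubini's theorem.

Miao's proofs are in a supplement that I have not been able to consult, and I know of no other proof. The simplification I claim is therefore the structural one just described, and does not rest on a line-by-line comparison. No result of that paper is used here.

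Section 2 states the specificity assumption and its two consequences. Section 3 treats the linear model (Miao's Theorem 4), and Section 4 treats the nonparametric model. Section 5 discusses limitations. Complete proofs follow in the supplementary material at the end, with the main one in Section S2.

## 2. Causal specificity

### 2.1. Notation and problem setting

The observed variables are treatments $X=(X_1,\dots,X_K)^{\rm T}$ and outcomes $Y=(Y_1,\dots,Y_P)^{\rm T}$, with $K,P\ge3$. The confounder $U$ is unobserved. For $S\subset\{1,\dots,K\}$, write $X_S$ for the treatments in $S$ and $X_{\bar S}$ for the rest; $X_{\bar k}$ omits $X_k$ only. The letter $f$ denotes a density with respect to a product of $\sigma$-finite measures, so integrals are sums for discrete variables. The direct causes of $Y_p$ and the direct outcomes of $X_k$ are indexed by

$$\mathcal X_p=\{k: X_k\not\perp Y_p\mid U,X_{\bar k}\},\qquad \mathcal Y_k=\{p:k\in\mathcal X_p\}.$$

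A quantity is *identified* if it takes the same value in any two models that satisfy the assumptions and give the same law of $(X,Y)$. I work directly with two such models and mark the second with a tilde. Their confounders may take values in different spaces.

### 2.2. The specificity assumption and shared negative controls

The following is Assumption 2 of Miao (2025).

**Assumption 1 (Causal specificity).**

(i) $|\mathcal X_p\cup\mathcal X_q|\le (K-1)/2$ for all $p,q$;

(ii) $|\mathcal Y_k|\le (P-1)/2$ for all $k$.

Two sets, each containing less than half of the indices, cannot cover all of them. Hence, for any two models, (i) and (ii) respectively give:

**(T)** For any $p,q$, some treatment affects neither $Y_p$ nor $Y_q$ in either model.

**(O)** For any $k$, some outcome is unaffected by $X_k$ in both models.

Intersecting two majorities in this way is the usual argument for the majority rule with invalid instruments (Han, 2008; Kang et al., 2016); see Kang et al. (2024, Section 2.2). Miao et al. (2023) combine a similar comparison of two candidate models with completeness in their null treatments approach. Related work on uncertain negative controls includes Rakshit et al. (2025), who use majority rules in linear models, Yu et al. (2025), who assume a known valid outcome proxy, and Wu et al. (2023), who select proxies by causal discovery.

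## 3. Identification under the linear model

The linear case shows the roles of (T) and (O). Suppose that the variables are centred and

$$Y=\beta^{\rm T}X+\alpha^{\rm T}U+\varepsilon,\qquad E(\varepsilon\mid X,U)=0. \tag{1}$$

Here $U$ is scalar, $\beta$ is $K\times P$, and $\alpha$ is $1\times P$ with $\alpha_1=1$. All entries of $\alpha$ and of $\delta=\{E(XX^{\rm T})\}^{-1}E(XU)$ are nonzero. As in Miao (2025), the absence of a direct effect of $X_k$ on $Y_p$ means that $\beta_{kp}=0$. The observed regression coefficients $\Gamma=\{E(XX^{\rm T})\}^{-1}E(XY^{\rm T})$ satisfy $\Gamma=\beta+\delta\alpha$.

**Theorem 1 (Miao, 2025, Theorem 4).** *In Model (1), $\Gamma$ determines*

*(a) $\alpha$, under Assumption 1(i);*

*(b) $\delta$ and $\beta$, under Assumption 1(i) and (ii).*

The treatment supplied by (T) forces two models to agree on the ratio of the confounding effects on two outcomes. The outcome supplied by (O) then forces them to agree on the size of the bias. The proof is in Section S1.

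## 4. Nonparametric model

### 4.1. Confounding bridges and completeness

Now let

$$Y_p=Y_p(X,U,\varepsilon_p),\qquad \varepsilon_p\perp (X,U),\qquad p=1,\dots,P, \tag{2}$$

with unknown structural functions and arbitrary dependence among the errors. The potential outcomes are $Y_p(x)=Y_p(x,U,\varepsilon_p)$. Write $f_p(y\mid x,u)$ for the density of $Y_p(x,u,\varepsilon_p)$, which is also the conditional density of $Y_p$ given $X=x,U=u$. Then

$$c_p(y;x,x'):=f\{Y_p(x)=y\mid X=x'\}=\int f_p(y\mid x,u)f(u\mid x')\,du. \tag{3}$$

For $x=x'$, this is the observed density of $Y_p$ given $X=x$. The following is Assumption 5 of Miao (2025).

**Assumption 2.**

(i) *Confounding bridge:* for $p\ne q$, some function $h_{pq}$ satisfies $f(Y_p=y\mid X,U)=E\{h_{pq}(y,Y_q,X)\mid X,U\}$, that is,

$$f_p(y\mid x,u)=\int h_{pq}(y,w,x)f_q(w\mid x,u)\,dw. \tag{4}$$

(ii) *Completeness:* for all $p,k$ and any function $g$, if $E\{g(Y_p,X_{\bar k})\mid X\}=0$ almost surely, then $g(Y_p,X_{\bar k})=0$ almost surely.

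The bridge takes the place of the ratio $\alpha_p/\alpha_q$. Bridges, and the use of completeness to determine them, come from Miao et al. (2018, 2024).

I make explicit two regularity conventions that the original statement leaves implicit. They are regarded as part of Model (2).

**(R1)** *Positivity:* $f(x,u)>0$ on the product of the ranges of $X_1,\dots,X_K,U$.

**(R2)** *Integrability:* $E\{|h_{pq}(y,Y_q(x),x)|\mid X=x'\}<\infty$ for every $x'$.

Without (R1), even the effect of a single treatment need not be identified (Section S3). Condition (R2) says that the bridge can be integrated against the densities (3). It is automatic for outcomes with finitely many values and for bounded bridges.

As usual, statements about densities hold almost everywhere. Identification thus holds at every value for discrete variables, and at every value in the support when the densities being identified are continuous.

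### 4.2. Nonparametric identification

For an outcome $Y_p$ and a set $S$ of treatments, let $F_{p,S}$ denote the function

$$(y,x_S,x'_S,x_{\bar S})\longmapsto f\{Y_p(x_S,x_{\bar S})=y\mid X_S=x'_S,\ X_{\bar S}=x_{\bar S}\}.$$

**Theorem 2.** *Under Model (2) and Assumptions 1 and 2,*

*(a) $\mathcal X_p$ is identified for every $p$;*

*(b) $F_{p,S}$ is identified for every $p$ and every $S\subset\{1,\dots,K\}$.*

Part (a) is part (a) of Miao's Theorem 5. Parts (b), (c) and (d) of that theorem assert that $F_{p,S}$ is identified when, respectively,

- $S=\{j,k\}$;
- $S\subset\mathcal X_p$ and some outcome is unaffected by $X_S$;
- $F_{q,S}$ is identified for some $q$.

All three are special cases of Theorem 2(b). Taking $S=\{1,\dots,K\}$ and averaging over $x'$ also identifies the marginal distribution of $Y_p(x)$. Miao remarks that identification is not guaranteed for three or more treatments acting jointly, and attributes it in Model (1) to linearity. Theorem 2 shows that linearity is not needed.

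The idea is as follows. By (T) and completeness, two models that fit the data have the same bridges. So if they agree on the distribution of one outcome under an intervention, they agree on that of every outcome. They agree when the intervention assigns the treatments actually received. When one assigned treatment is changed, (O) supplies an outcome that does not respond, so agreement persists for that outcome and hence for all.

The proof, in Section S2, also gives a formula. Join $x'$ to $x$ by the path

$$x^k=(x_1,\dots,x_k,x'_{k+1},\dots,x'_K),\qquad k=0,\dots,K. \tag{5}$$

Let $h_{pq}$ be the almost surely unique solution of $f(Y_p=y\mid X)=E\{h(y,Y_q,X)\mid X\}$ that involves fewer than $K/2$ treatments. Put $H_{pq}(x)\phi=\int h_{pq}(\cdot,w,x)\phi(w)\,dw$, with $H_{pp}(x)$ the identity. Then, for any choice of $q_k\notin\mathcal Y_k$,

$$c_p(\cdot\,;x,x')=H_{pq_K}(x^K)\,H_{q_Kq_{K-1}}(x^{K-1})\cdots H_{q_2q_1}(x^1)\,f(Y_{q_1}=\cdot\mid X=x'). \tag{6}$$

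Changing one coordinate at a time is the familiar replacement, or hybrid, argument. Nested bridges also appear in longitudinal proximal inference (Ying et al., 2023). Their purpose in (6) is to let a different outcome serve as the negative control at each step.

### 4.3. An example

Take $K=P=7$, with all variables binary and

$$\mathcal X_1=\{1,2,3\},\quad \mathcal X_2=\mathcal X_3=\{1\},\quad \mathcal X_4=\mathcal X_5=\{2\},\quad \mathcal X_6=\mathcal X_7=\{3\}.$$

Let $U$ be a fair coin, and let the treatments be independent given $U$, each with mean $(1+U)/3$. Let $Y_p$ have conditional mean $\{1+U+s_p(X)\}/4$, where $s_p(x)=\prod_{k\in\mathcal X_p}x_k$.

Assumption 1, (R1) and (R2) hold. A bridge is $h_{pq}(1,w,x)=w+\{s_p(x)-s_q(x)\}/4$, with $h_{pq}(0,w,x)=1-h_{pq}(1,w,x)$. Completeness holds because $Y_p$ is binary and $E(Y_p\mid X)$ is strictly increasing in each $X_k$.

Every outcome is affected by one of $X_1,X_2,X_3$, so this triple has no negative control outcome. Theorem 2 nevertheless identifies its joint effect on $Y_1$, without knowledge of the functional form.

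## 5. Discussion

The two halves of causal specificity do separate jobs: the bound on causes determines the bridges, and the bound on effects keeps the induction going. In hindsight, Theorem 2(b) could also be reached by applying parts (a) and (d) of Miao's theorem repeatedly along the path (5). Proving it directly makes the intermediate cases unnecessary.

The result has two limitations. It concerns the distribution of each potential outcome separately, and says nothing about their joint distribution. It also concerns identification only. Formula (6) composes up to $K$ solutions of possibly ill-posed integral equations, and its stable estimation is not addressed here.

## Supplementary material

### S1. Proof of Theorem 1

Suppose that $\Gamma=\beta+\delta\alpha=\tilde\beta+\tilde\delta\tilde\alpha$.

(a) Given $p$, use (T) to choose a treatment $X_j$ that affects neither $Y_1$ nor $Y_p$ in either model. Then $\Gamma_{j1}=\delta_j=\tilde\delta_j\neq0$, and $\alpha_p=\Gamma_{jp}/\Gamma_{j1}=\tilde\alpha_p$.

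(b) Given $k$, use (O) to choose $q$ with $\beta_{kq}=\tilde\beta_{kq}=0$. By (a), $\delta_k=\Gamma_{kq}/\alpha_q=\tilde\delta_k$. Hence $\beta=\Gamma-\delta\alpha=\tilde\beta$. ∎

### S2. Proof of Theorem 2

Take two models that satisfy the assumptions and give the same law of $(X,Y)$.

By (R1), $k\notin\mathcal X_p$ exactly when $f_p(y\mid x,u)$ equals almost everywhere a function free of $x_k$. Fixing these coordinates in turn at constants, we may take $f_p$, and hence $c_p(y;x,x')$, to involve $x$ only through $x_{\mathcal X_p}$. Do the same in the second model. Here and below, almost every choice of constants will do, by Fubini's theorem.

Integrating (4) against $f(u\mid x')$, as (R2) permits, gives

$$c_p(y;x,x')=\int h_{pq}(y,w,x)\,c_q(w;x,x')\,dw \tag{7}$$

for almost every $(y,x)$ and every $x'$.

**Lemma (Common bridge).** *For $p\neq q$, there is a function $h_{pq}$, involving only the treatments in $\mathcal X_p\cup\mathcal X_q$, that satisfies (4) and (7) in both models.*

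*Proof.* Neither $f_p$ nor $f_q$ involves the treatments outside $\mathcal X_p\cup\mathcal X_q$. A bridge for the first model therefore still satisfies (4) and (R2), and so (7), after those treatments are fixed at constants. Call the result $h$, and obtain $\tilde h$ from the second model in the same way.

Put $x'=x$ in (7). Both $c_p$ and $c_q$ become observed densities, which the two models share. Subtraction gives

$$E\{(h-\tilde h)(y,Y_q,X)\mid X\}=0.$$

By (T), some treatment appears in neither $h$ nor $\tilde h$. Completeness then gives $h(y,Y_q,X)=\tilde h(y,Y_q,X)$ almost surely. In the second model, this says that

$$(h-\tilde h)(y,w,x)\,\tilde f_q(w\mid x,u)\,\tilde f(x,u)=0$$

almost everywhere, and the last factor is positive by (R1). So $h$ can replace $\tilde h$ in (4) and (R2), and hence in (7), for the second model. Take $h_{pq}=h$. ∎

**Proof of (a).** Let $k\notin\mathcal X_p$. By (O), choose $q$ with $k\notin\mathcal X_q\cup\tilde{\mathcal X}_q$. If $q=p$, then $k\notin\tilde{\mathcal X}_p$. Otherwise, the lemma gives

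$$\tilde f_p(y\mid x,u)=\int h_{pq}(y,w,x)\,\tilde f_q(w\mid x,u)\,dw.$$

Neither factor in the integrand involves $x_k$, so again $k\notin\tilde{\mathcal X}_p$. Exchanging the two models gives $\mathcal X_p=\tilde{\mathcal X}_p$. ∎

**Proof of (b).** Fix $x=(x_S,x_{\bar S})$ and $x'=(x'_S,x_{\bar S})$. For a treatment value $z$, put

$$D_p(z)=c_p(\cdot\,;z,x')-\tilde c_p(\cdot\,;z,x').$$

Let $H_{pq}(z)$ be the integral operator with kernel $h_{pq}(\cdot,\cdot,z)$ from the lemma, and let $H_{pp}(z)$ be the identity. Since (7) holds in both models with this kernel,

$$D_p(z)=H_{pq}(z)D_q(z)\qquad\text{for all }p,q. \tag{8}$$

We show by induction along the path (5) that $D_p(x^k)=0$ for all $p$. This holds for $k=0$, because $x^0=x'$ and $c_p(\cdot\,;x',x')$ is observed. For $k\geq1$, use (O) to choose an outcome $Y_q$ unaffected by $X_k$ in both models. The points $x^k$ and $x^{k-1}$ differ at most in coordinate $k$, so

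$$D_p(x^k)=H_{pq}(x^k)D_q(x^k)=H_{pq}(x^k)D_q(x^{k-1})=0\qquad\text{for all }p.$$

At $k=K$ we obtain $D_p(x)=0$, which is the claim.

It remains to account for null sets. The argument needs only that $x^0,\dots,x^K$ avoid one fixed null set of treatment values, outside which the observed conditional densities agree and (7) holds in both models. Each $x^k$ selects one entry of $(x_S,x'_S,x_{\bar S})$ for each treatment. It therefore avoids that set for almost every $(x_S,x'_S,x_{\bar S})$. ∎

**Derivation of (6).** The bridge in the lemma solves the observed equation and involves fewer than $K/2$ treatments. The difference of two such solutions omits some treatment, so it vanishes almost surely by completeness. Now start from $c_{q_1}(\cdot\,;x^0,x')$, and alternate the identity $c_{q_k}(\cdot\,;x^k,x')=c_{q_k}(\cdot\,;x^{k-1},x')$ with (7). ∎

### S3. Why positivity is needed

Suppose that the variables are discrete and that $Y_p$ takes at least two values. The original statement conditions on arbitrary combinations of treatment values, so it presupposes that $X$ ranges over a product set.

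If (R1) fails, there is a value $u$ for which $f(\cdot,u)$ is zero at some treatment value and positive at another. Moving between these one coordinate at a time, we find $x,x'$ that differ in a single coordinate and satisfy $f(x,u)=0<f(x',u)$.

Redefine $Y_p(x,u,\cdot)$ at this one pair $(x,u)$ so that its distribution changes. The law of $(X,U,Y)$ is unchanged. Assumptions 1 and 2, which are almost sure statements about that law, still hold. But $c_p(\cdot\,;x,x')$ changes, by (3). Thus the effect of a single treatment is not identified, and part (b) of the original theorem fails too.

## References

Han, C. (2008). Detecting invalid instruments using $L_1$-GMM. *Economics Letters* 101, 285–287.

Hill, A. B. (1965). The environment and disease: association or causation? *Proceedings of the Royal Society of Medicine* 58, 295–300.

Kang, H., Z. Guo, Z. Liu, and D. Small (2024). Identification and inference with invalid instruments. arXiv:2407.19558.

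Kang, H., A. Zhang, T. T. Cai, and D. S. Small (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. *Journal of the American Statistical Association* 111, 132–144.

Miao, W. (2025). Leveraging specificity for causal inference in observational studies. arXiv:2506.18469.

Miao, W., Z. Geng, and E. J. Tchetgen Tchetgen (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105, 987–993.

Miao, W., W. Hu, E. L. Ogburn, and X.-H. Zhou (2023). Identifying effects of multiple treatments in the presence of unmeasured confounding. *Journal of the American Statistical Association* 118, 1953–1967.

Miao, W., X. Shi, Y. Li, and E. J. Tchetgen Tchetgen (2024). A confounding bridge approach for double negative control inference on causal effects. *Statistical Theory and Related Fields* 8. arXiv:1808.04945.

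Rakshit, P., X. Shi, and E. Tchetgen Tchetgen (2025). Adaptive proximal causal inference with some invalid proxies. arXiv:2507.19623.

Wu, Y., M. Liu, J. Yan, Y. Fu, S. Wang, Y. Wang, and X. Sun (2023). The blessings of multiple treatments and outcomes in treatment effect estimation. arXiv:2309.17283.

Ying, A., W. Miao, X. Shi, and E. J. Tchetgen Tchetgen (2023). Proximal causal inference for complex longitudinal studies. *Journal of the Royal Statistical Society, Series B* 85, 684–704.

Yu, M., X. Shi, and E. J. Tchetgen Tchetgen (2025). Fortified proximal causal inference with many invalid proxies. arXiv:2506.13152.
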